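# A SHARP THRESHOLD FOR CONSISTENT ESTIMATES OF DEFORMED ISOTROPIC GAUSSIAN RANDOM FIELDS

Claude

*Autonomous unpublished manuscript*

This paper determines when a diffeomorphism $f$ of $\mathbb R^d$ can be estimated consistently from $r$ independent copies of a deformed random field $Z\circ f$, observed on an increasingly dense grid in a fixed domain. The field $Z$ is a Matérn field of smoothness $\nu>0$, or belongs to a somewhat larger class, and $f$ is known only to be $C^s$ for some $s>1$. We show that a consistent estimate of $f$, up to a rigid motion, exists if and only if $s\ge\nu$ or $r\ge d+1$. When this condition holds, a strongly consistent estimate is built from local maxima of increments. When it fails, $f$ cannot be recovered even if the law of $Z$ is known and the deformed fields are observed at every point.

**1. Introduction.** Sampson and Guttorp [14] proposed modeling a nonstationary random field as an isotropic field $Z$ composed with a deformation $f$. In imaging and remote sensing there are only a few realizations of $Z\circ f$, often just one, but they are observed at high resolution. Estimation of $f$ in this regime has been studied by Guyon and Perrin [12], Clerc and Mallat [7] and Anderes and Stein [3]. The closest result to ours is that of Anderes and Chatterjee [2]. They prove that a $C^3$ deformation of the plane can be estimated consistently from one realization of a nondifferentiable isotropic Gaussian field, and they suggest higher order increments as a route to smoother fields. For smooth fields, Fournier [9] identifies $f$ from expected Euler characteristics of excursion sets, and Krishnan, Taylor and Adler [13] recover the induced metric as the number of realizations tends to infinity.

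These results leave open when recovery from finitely many realizations is possible at all. The model of [3] allows $C^1$ deformations and fields of any finite smoothness. A condition on the relative smoothness of $f$ and $Z$ appears there, and is regarded as a technicality of the method. We show that such a condition is forced on every method, unless there are enough realizations. For a field of smoothness $\nu$ on $\mathbb R^d$, deformations of class $C^s$ with $s>1$, and $r$ realizations, Theorem 3 states that

$$\text{a consistent estimate of } f \text{ exists}\quad\Longleftrightarrow\quad s\ge\nu\ \text{ or }\ r\ge d+1 .$$

Thus the consistency theorem of [2] for $C^3$ maps extends to Matérn fields exactly when $\nu\le3$. The $C^1$ model of [3] has no consistent estimate for any Matérn field with $\nu>1$. In the plane, a second image does not move the threshold, while a third removes it.

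The threshold has a simple heuristic explanation. A ripple of wavelength $1/k$ in $f$ can have height $k^{-s}$, whereas the fluctuations of $Z$ at that wavelength have height $k^{-\nu}$. The ripple moves the vector of observations within the range of the Jacobian $DZ$. If $r>d$, some direction is unaffected. If $r\le d$ and $s<\nu$, ripples dominate in every direction.

Domination does not by itself prove impossibility, because there are $k^d$ fluctuations and a weak signal can be extracted by averaging. For example, Cheridito [6] shows that a fractional Brownian motion added to a Brownian motion is hidden only when its index exceeds $1/2$ by more than $1/4$. To reach every $s<\nu$, we must cancel the signal to high order. The required correction depends on $Z$, while a prior on $f$ must be independent of $Z$.

We overcome this with a hierarchical prior. At each scale it generates a ripple, together with control parameters for the law of the next scale. We then construct a vector field on the underlying Gaussian space which moves $f$, fixes $Z\circ f$, and has bounded divergence. The divergence free fields used here are relatives of the tangent processes of Cruzeiro and Malliavin [8]. The final integration by parts is in the spirit of the van Trees inequality [11], and the rapidly increasing scales are familiar from Nash–Moser iteration.

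Section 2 gives the assumptions, and Section 3 constructs the consistent estimates. Section 4 proves the cancellation at one scale. Section 5 joins the scales and proves the main theorem.

**2. The random field and the class of deformations.** We collect the $r$ realizations into one field $Z:\mathbb R^d\to\mathbb R^r$. The following assumptions hold throughout.

Z1. The coordinates of $Z$ are independent copies of
$$S(x)+\int_0^1\!\!\int_{\mathbb R^d}t^{\nu-(d+1)/2}\,\varphi\Big(t,\frac{x-z}{t}\Big)\,\Xi(dz,dt),\tag{1}$$
where $\nu>0$, $\Xi$ is white noise and $S$ is an independent Gaussian field with $C^\infty$ paths.

Z2. $\varphi$ is $C^\infty$ on $[0,1]\times\mathbb R^d$, $\varphi(t,x)=0$ for $|x|\ge1$, and $\varphi(0,\cdot)$ is radial and not identically zero.

O1. $\Omega\subset\mathbb R^d$ is bounded, open, connected and nonempty.

For $s>1$, let $\mathcal D^s$ be the set of orientation preserving diffeomorphisms of $\mathbb R^d$ that are locally $C^s$, in the Hölder sense if $s$ is not an integer. We observe $Y:=Z\circ f$ on $\Omega_n:=\Omega\cap(\mathbb Z^d/n)$, and the law of $Z$ is known. We say that $\hat f_n$ *converges to $f$ up to rigid motions* if $\mathcal R_n\circ\hat f_n\to f$ uniformly on compact subsets of $\Omega$ for some rigid motions $\mathcal R_n$.

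REMARK 1. Every Matérn field satisfies Z1–Z2, by a finite range decomposition of the kind used in [4]. Take a nonzero radial $\Psi\ge0$ in $C_c^\infty(\mathbb R^{d+1})$, supported in the unit ball, with Fourier transform $\Psi_0(|\cdot|)$. For $a>0$ put $\varphi(t,x)=\int\Psi(x,v)\cos(atv)\,dv$. The integral in (1), extended to all $t>0$, has spectral density proportional to
$$\int_0^\infty t^{2\nu+d-1}\Psi_0\big(t\sqrt{a^2+|\omega|^2}\big)^2dt=\text{const}\cdot(a^2+|\omega|^2)^{-\nu-d/2}.$$
The part $t>1$ has a rapidly decreasing spectral density and serves as $S$.

REMARK 2. We do not treat fields with $C^\infty$ paths, special subclasses of deformations such as gradients, or rates of convergence. For $\nu<1$, the conditions of [2] allow some covariances not covered by Z1–Z2.

Let $Z^{[j]}$, $j\ge0$, be the part of $Z$ coming from $2^{-j-1}<t\le2^{-j}$.

LEMMA 1. *With probability one, for every ball and every $l\ge0$ there is a finite $C$ such that $|D^lZ^{[j]}|\le C2^{-j(\nu-l)}\sqrt{j+1}$ on the ball for all $j$. In particular, $Z$ is locally $C^\sigma$ for every $\sigma<\nu$.*

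PROOF. Each derivative of the stationary field $2^{j\nu}Z^{[j]}(2^{-j}\cdot)$ has variance bounded in $j$. By Sobolev embedding and Gaussian concentration, its supremum over a unit cube has Gaussian tails, uniformly in $j$. Take a union bound over $O(2^{jd})$ cubes and apply Borel–Cantelli. Summing over $j$ gives the last assertion. □

**3. Maximal increments and consistent estimates of $f$.** When $s=\nu$, the ripples of $f$ can contribute as much to a quadratic variation as $Z$ does. The largest increments of $Z$ carry an extra logarithmic factor, so we use maxima instead. Put $\ell=\lfloor\nu\rfloor+1$, and let $\Delta_h^\ell$ be the forward difference of order $\ell$ with step $h$.

3.1. *Two properties of the paths.* The first is a form of Lévy's modulus of continuity; see [5] for closely related results. For a unit vector $v\in\mathbb R^r$, define
$$X_\varepsilon(p,h,v):=\frac{v\cdot\Delta^\ell_{\varepsilon h}Z(p)}{\varepsilon^\nu\sqrt{2d\log(1/\varepsilon)}}.$$

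LEMMA 2. *There is a constant $\varsigma>0$ such that, with probability one, the following hold uniformly on compact sets of $(p,h,v)$.*

(a) *$X_\varepsilon(p,h,v)-X_\varepsilon(p,h',v')\to0$ as $\varepsilon+|h-h'|+|v-v'|\to0$.*

(b) *$\sup_{|p'-p|\le b}|X_\varepsilon(p',h,v)|\to\varsigma|h|^\nu$ as $\varepsilon\to0$, uniformly for $\log^{-2}(1/\varepsilon)\le b\le1$.*

PROOF. A bounded factor in $\varepsilon$ can be absorbed in $h$, so take $\varepsilon=2^{-j}$. Define $X^J_\varepsilon$ by replacing $Z$ with $\sum_{|j'-j|\le J}Z^{[j']}$. Apply Lemma 1 with $l=\ell$ to the coarser pieces and with $l=0$ to the finer ones. Since $0<\nu<\ell$, this gives $\lim_J\limsup_j\sup|X_\varepsilon-X_\varepsilon^J|=0$. Lemma 1 also shows that $X^J_\varepsilon$ is Lipschitz in $(p/\varepsilon,h,v)$, with a constant independent of $j$. This proves (a).

The field $\sqrt{2d\log2^j}\,X^J_\varepsilon$ is centered Gaussian, and its values at points $p$ more than $C_J\varepsilon$ apart are independent. Its variance converges uniformly to
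$$\varsigma_J(h)^2=\int_{2^{-J-1}}^{2^J}\!\int t^{2\nu-d-1}\big(\Delta_h^\ell[\varphi(0,\cdot/t)](z)\big)^2dz\,dt .$$
By scaling and Z2, $\varsigma_J(h)\to\varsigma|h|^\nu$ locally uniformly as $J\to\infty$, with $0<\varsigma<\infty$.

Fix $\tau>0$ and a net of mesh $1/j$ in $(p/\varepsilon,h,v)$, with at most $2^{jd}j^C$ points. The probability that $|X_\varepsilon^J|>\varsigma_J(h)+\tau$ somewhere on the net is exponentially small in $j$. Conversely, the ball of radius $j^{-2}/2$ about a net point $p$ contains $2^{jd}j^{-C}$ points with independent values. The probability that $|X^J_\varepsilon|<\varsigma_J(h)-\tau$ at all of them is at most $\exp(-2^{\tau'j})$, for some $\tau'>0$ and all large $j$. A union bound, Borel–Cantelli and the Lipschitz estimate give (b). □

The second property is an elementary version of the paracomposition formula [1].

LEMMA 3. *Suppose $\nu>1$, and let $\sigma\in(1,\nu)$ be a noninteger with $\kappa:=\min\{\ell,2\sigma-1,\sigma+1\}-\nu>0$. With probability one, for every curve $g$ on $[0,\ell\varepsilon]$ with values in a fixed ball and $\|g\|_{C^\sigma}\le A$, where $1\le A\le1/\varepsilon$,*
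$$\Delta_\varepsilon^\ell(Z\circ g)(0)=\Delta^\ell_{\varepsilon g'(0)}Z(g(0))+DZ(g(0))\,\Delta^\ell_\varepsilon g(0)+O(A^C\varepsilon^{\nu+\kappa}).\tag{2}$$

PROOF. Translate so that $g(0)=0$, and suppress powers of $A$. Let $P$ and $\pi$ be the Taylor polynomials of $Z$ and $g$ of degree $\lfloor\sigma\rfloor<\ell$. Since $|D(Z-P)(x)|\le C|x|^{\sigma-1}$, for $0\le t\le\ell\varepsilon$ we have
$$(Z-P)(g(t))=(Z-P)(tg'(0))+O(\varepsilon^{\sigma-1+\min(\sigma,2)}).$$
Also $P(g(t))=P(\pi(t))+DZ(0)(g-\pi)(t)+O(\varepsilon^{\sigma+1})$. Add these and apply $\Delta^\ell_\varepsilon$. This operator annihilates $P(tg'(0))$ and $\pi(t)$, and sends the polynomial $P\circ\pi$ to $O(\varepsilon^\ell)$. □

3.2. *Constructing $\hat f_n$.* To pass from a metric to a map we use the rigidity theorem of Friesecke, James and Müller [10, Theorem 3.1]. For a bounded connected Lipschitz domain $U\subset\mathbb R^d$, there is a constant $C_U$ such that every $\psi\in W^{1,2}(U,\mathbb R^d)$ satisfies
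$$\min_{O\in SO(d)}\|D\psi-O\|_{L^2(U)}\le C_U\|\operatorname{dist}(D\psi,SO(d))\|_{L^2(U)}.\tag{3}$$
For $d=1$ this is trivial.

THEOREM 1. *Suppose $s>1$, and either $s\ge\nu$ or $r\ge d+1$. There are estimates $\hat f_n$ such that, with probability one, for every $f\in\mathcal D^s$, $\hat f_n$ converges to $f$ up to rigid motions.*

PROOF. Put $\varepsilon=n^{-1/(\nu+1)}$ and $b=1/\log n$. All errors below are uniform on compact subsets of $\Omega$. Let $\tilde Y(x)$ be the observation at a grid point nearest to $x$. By Lemma 1, $\tilde Y-Y=o(\varepsilon^\nu)$. Let $\Omega_n'$ be the set of grid points at distance more than $3b$ from $\partial\Omega$. In each case we define sets $U_n\subset\Omega'_n$ and statistics $S_n(w,h)$ such that
$$\frac{\max_{|w-x|\le b}S_n(w,h)}{\varsigma\varepsilon^\nu\sqrt{2d\log(1/\varepsilon)}}=|Df(x)h|^\nu+o(1),\qquad x\in U_n.\tag{4}$$

*The case $s\ge\nu$.* Use one realization. Take $U_n=\Omega'_n$ and $S_n(w,h)=|\Delta^\ell_{\varepsilon h}\tilde Y(w)|$. We have
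$$\Delta^\ell_{\varepsilon h}Y(w)=\Delta^\ell_{\varepsilon Df(w)h}Z(f(w))+O(\varepsilon^\nu).$$
For $\nu>1$ this follows from (2) with $g(t)=f(w+th)$, since $\Delta^\ell_\varepsilon g=O(\varepsilon^\nu)$. For $\nu\le1$, linearizing $f$ moves each point by $O(\varepsilon^{\min(s,2)})$, and the Hölder continuity of $Z$ suffices. Lemma 2 now gives (4).

*The case $s<\nu$ and $r\ge d+1$.* Use $d+1$ realizations, and let $Y^\circ,Z^\circ$ denote the first $d$. Let $\tilde DY$ be the matrix of difference quotients of $\tilde Y$ with step $\varepsilon$, so that $\tilde DY-DY=O(\varepsilon^{\min(s-1,1)})$. Put $A=\log\log n$ and
$$U_n=\{x\in\Omega_n':|\det\tilde DY^\circ(x)|\ge1/A\}.$$
If $|w-x|\le b$ with $x\in U_n$, then $\|DZ^\circ(f(w))^{-1}\|\le CA$. By the inverse function theorem, $Z^\circ$ is invertible on the ball of radius $A^{-C}$ about $f(w)$, and its inverse has $C^\sigma$ norm at most $A^{C'}$. So the curve
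$$g(t)=(Z^\circ)^{-1}\big(Y^\circ(w)+t\,\tilde DY^\circ(w)h\big),\qquad0\le t\le\ell\varepsilon,$$
satisfies (2), with $g(0)=f(w)$ and $g'(0)=Df(w)h+o(1)$.

The values of $Z$ on this curve can be read from the data. Let $w_j$ minimize $|Y^\circ(w_j)-\tilde Y^\circ(w)-j\varepsilon\tilde DY^\circ(w)h|$ among the grid points within $b$ of $w$. Then $Y(w_j)=Z(g(j\varepsilon))+O(A^C/n)$. Let $\tilde v$ be a unit vector orthogonal to the columns of $\tilde DY(w)$, and set
$$S_n(w,h)=\Big|\tilde v\cdot\sum_{j=0}^\ell(-1)^j\binom\ell jY(w_j)\Big|.$$
The matrices $DY(w)$ and $DZ(f(w))$ differ by the invertible factor $Df(w)$. Hence the inner product of $\tilde v$ with the middle term of (2) is $O(A^C\varepsilon^{\sigma+\min(s-1,1)})$. This is $o(\varepsilon^\nu)$ when $\sigma$ is close to $\nu$. Up to sign, $\tilde v$ varies by $o(1)$ over $|w-x|\le b$. Lemma 2 again gives (4). Moreover, $\det DZ^\circ\ne0$ at all rational points with probability one, so $\operatorname{dist}(x,U_n)\to0$ locally uniformly in $\Omega$.

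*Recovering the map.* Apply (4) to the coordinate vectors and their pairwise sums, polarize, and take the positive semidefinite part. Extend the result to $\Omega$ by using a nearest point of $U_n$ (use $I$ if $U_n$ is empty). This gives matrices $H_n\to Df^TDf$ locally uniformly.

Let $\Theta_j$ be a compact exhaustion of $\Omega$, and put
$$\mathcal E_n(\psi)=\sum_j2^{-j}\min\Big\{1,\sup_{\Theta_j}\operatorname{dist}(D\psi,SO(d)H_n^{1/2})\Big\}.$$
Enumerate the polynomial maps with rational coefficients, and let $\hat f_n$ be the first that comes within $1/n$ of the infimum of $\mathcal E_n$ over them. These maps are dense in $C^1_{\rm loc}$, so $\mathcal E_n(\hat f_n)\le\mathcal E_n(f)+1/n\to0$. Therefore $\operatorname{dist}(D(\hat f_n\circ f^{-1}),SO(d))\to0$ locally uniformly in $f(\Omega)$.

By (3) and Poincaré's inequality, suitable rigid motions of $\hat f_n\circ f^{-1}$ converge to the identity in $L^2$ on each connected Lipschitz domain compactly contained in $f(\Omega)$. The gradients are bounded, so the convergence is uniform. A diagonal choice of the rigid motions completes the proof. □

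**4. Cancellation at a single scale.** From now on $1<s<\nu$ and $r=d$. This section solves a finite dimensional problem. A random vector $y$ is generated from Gaussian noise $\xi$ and a control vector $a$, without access to a second Gaussian vector $\eta$ or to a state $q$. We want $y$ to move in a prescribed direction that depends on $\eta$ and $q$. We achieve this by a measure preserving motion of $(\xi,\eta)$, together with a motion of $a$ that is specified in advance.

4.1. *Scales and controls.* Put $\delta=(\nu-s)/2$ and choose $c\in(0,1/2]$ with
$$cd\le\delta,\qquad c\delta\le1,\qquad(1+c)(s+\delta)+c(d+2)\le\nu.\tag{5}$$
Set $\theta=\min\{c\delta/4,(s-1)/2\}$, $M=40(d+s)$, $N=\lceil3M/\theta\rceil$ and $R=4^{N+2}$. A ball $B$ centered at the origin and a constant $\Lambda\ge4$ will be fixed in Section 5. After these we choose, in this order, a small $\gamma\in(0,c/2)$, an integer $m\ge4M/\gamma+2d^2$, and a large power of two $k_1$.

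For $i\ge0$ let $k_i=k_1^{(1+c)^{i-1}}$. At *level* $i$ we write
$$k=k_i,\quad K=k_{i+1},\quad\beta=\beta_i=k^\gamma,\quad\rho=\rho_i=k^{-c\delta/2},\quad\varepsilon_i=k^{-\delta}.$$
Note that $\varepsilon_{i+1}=\rho^2\varepsilon_i$.

Constants $C$ do not depend on $i$ or $k_1$. The notation $u\lesssim v$ means $u\le C\beta^{C'}v$, where the exponent $C'$ is also independent of $\gamma$ and $m$. For any finite number of such bounds, taking $\gamma$ small and then $k_1$ large makes $C\beta^{C'}$ smaller than any given positive power of $k$. This is done only finitely often. For an array, $|\cdot|$ is the maximum norm, and $\langle n\rangle=1+|n|$.

Let $\mathbb L_i=(k\beta^2)^{-1}\mathbb Z^d$. The state and its variation are arrays $q(\lambda)\in\mathbb R^{2d^2}$ and $g(\lambda)\in\mathbb R^{d^2}$, indexed by $\lambda\in\mathbb L_i\cap2B$. An *offset* is a point of $\mathbb L_i$ of length at most $R/k$. Let $E_n$, $n\in\mathbb Z^{2d^2}$, be the real trigonometric basis of $[-2\Lambda,2\Lambda]^{2d^2}$.

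We define *types* of stage $j=1,\dots,N$ recursively. Each type $w$ has control variables $a_w(\lambda)$, $\lambda\in\mathbb L_i\cap B$, which are read as zero outside $B$. A type of stage $j$ consists of the label $j$ and:

- an index $n$ with $|n|\le\beta$;
- one coordinate of $g$ at one offset;
- a monomial of degree less than $N$ in the coordinates of $q$ and the controls of stage less than $j$, each taken at an offset.

There are $\lesssim1$ offsets, and by induction $\lesssim1$ types. Let $g_w(\lambda)$ and $\pi_w(\lambda)$ be the chosen coordinate and monomial, with offsets measured from $\lambda$. The specified motion of the controls is
$$\big(T^i(q,a)g\big)_w(\lambda):=\varepsilon_i\langle n\rangle^{-m}E_n(q(\lambda))\,\pi_w(\lambda)\,g_w(\lambda).\tag{6}$$
Call $(q,a)$ *admissible* if $|q|\le\Lambda$, $|a|\le k^{-\theta}$, and $|q(\lambda)-q(\lambda')|\le k^{-\theta}$ whenever $|\lambda-\lambda'|\le R/k$.

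4.2. *Local maps.* Let $\xi$ and $\eta$ be independent finite standard Gaussian arrays. Each coordinate has a location in $\mathbb R^d$. Assume that the coordinates of $\xi$ are located in $B$, and that a ball of radius $R/k$ contains $\lesssim k^{cd}$ of them. With $\partial^*_x=x-\partial/\partial x$, the Gaussian divergence of a vector field in $(\xi,\eta)$ is
$$\operatorname{Div}(H,H')=\sum_\mu\partial^*_{\xi_\mu}H_\mu+\sum_{\mu'}\partial^*_{\eta_{\mu'}}H'_{\mu'}.$$

We consider smooth array valued maps of $(\xi,\eta,a,q)$, defined for $|\xi|\le2\beta$, $|a|\le1$, $|q|\le2\Lambda$ and all $\eta$. They may also have linear arguments, such as $g$.

A map has *range* $R'$ if each output coordinate depends only on inputs located within $R'/k$ of it. A *translation derivative* is a derivative in a direction that adds the same unit vector to every $q(\lambda)$. A map has *size* $\tau$ if, for each $l$, its derivatives of order at most $l$, followed by at most $m$ translation derivatives, are $\lesssim\tau$. Here we use multilinear operator norms for $|\cdot|$, and the constants may depend on $l$.

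Sizes multiply under products. They are preserved by a bounded number of differentiations, and by the expectation $\mathsf E_\eta$ over $\eta$. We use the same terms for maps of $(y,\eta,q)$ on $|y|\le1$, where $y$ is indexed like $\xi$.

LEMMA 4. *Let $H$ be indexed like $\xi$ and linear in $g$, with size $\tau$, range $R'\le R$ and $\mathsf E_\eta H=0$. Then there is $H'$, linear in $g$, with size $k^{cd}\tau$ and range $2R'$, such that $\operatorname{Div}(H,H')=0$.*

PROOF. Let $P_t$ be the Ornstein–Uhlenbeck semigroup in $\eta$, and put
$$\Theta_{\mu\mu'}=\int_0^\infty e^{-t}P_t\,\partial_{\eta_{\mu'}}H_\mu\,dt,\qquad H'_{\mu'}=-\sum_\mu\partial^*_{\xi_\mu}\Theta_{\mu\mu'}.$$
The generator of $P_t$ is $-\sum\partial^*_{\eta_{\mu'}}\partial_{\eta_{\mu'}}$ and $H$ has mean zero, so $H_\mu=\sum_{\mu'}\partial^*_{\eta_{\mu'}}\Theta_{\mu\mu'}$. The divergence vanishes because $\partial^*_{\xi_\mu}$ and $\partial^*_{\eta_{\mu'}}$ commute. The semigroup preserves sizes and ranges. The sum defining $H'_{\mu'}$ has $\lesssim k^{cd}$ nonzero terms, and $|\xi|\le2\beta$. □

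LEMMA 5. *Let $H$ be indexed like $\xi$ and linear in $g$, with size $\tau\le1$ and range $R'\in[1,R-1]$. Suppose it does not depend on $\eta$ or on controls of stage $j$ or more, where $j\le N$. Then there is a map $W(\xi,a)$ of size $\tau/\varepsilon_i$ and range $R'$, linear in $a$ and involving only controls of stage $j$, such that for admissible $(q,a)$,*
$$|H-\partial_aW\cdot T^i(q,a)g|\lesssim k^{-3M}|g|.$$

PROOF. Fix a coordinate $\mu$ and a nearest point $\lambda\in\mathbb L_i\cap B$, and put $p=q(\lambda)$. Expand $H_\mu$ to degree $N-1$ in the variables $q(\lambda')-p$ and $a_w(\lambda')$ within its range. There are $\lesssim1$ such variables. At admissible points the remainder is $\lesssim k^{-N\theta}|g|$.

The coefficient of each monomial times each coordinate of $g$ is a function of $(\xi,p)$. Multiply it by a fixed smooth cutoff in $p$ that equals one on $[-\Lambda,\Lambda]^{2d^2}$ and is supported in $(-2\Lambda,2\Lambda)^{2d^2}$. Then expand in the basis $E_n(p)$. By the bound on translation derivatives, the $n$th coefficient and its $\xi$ derivatives are $\lesssim\tau\langle n\rangle^{-m}$. Discarding $|n|>\beta$ costs $\lesssim\beta^{-m}|g|\le k^{-4M}|g|$.

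Multiplying out the differences $q(\lambda')-q(\lambda)$, we can write what remains as $\sum_wV_{\mu w}(\xi)(T^ig)_w(\lambda)$. The sum is over types of stage $j$, and each $V_{\mu w}$ has size $\tau/\varepsilon_i$. Take $W_\mu=\sum_wV_{\mu w}(\xi)a_w(\lambda)$. □

CLAIM 1. *Let $\mathcal T(y,\eta,q)[g,\dot\eta,\dot y]$ be indexed like $\xi$ and linear in the bracket, with size $\varepsilon_{i+1}$ and range $4$. There are a map $W(\xi,a)$ of size $\rho^2$, and maps $\xi^\sharp,\eta^\sharp$ of size $\rho$ and linear in $g$, such that $\operatorname{Div}(\xi^\sharp,\eta^\sharp)=0$ and the following holds. Put*
$$y=\rho\xi+W,\qquad J=\rho I+\partial_\xi W,\qquad y^\sharp=J\xi^\sharp+\partial_aW\cdot T^i(q,a)g.$$
*Then $y^\sharp$ and $\eta^\sharp$ have range $2R$, $|y^\sharp|\lesssim\rho|g|$, and for admissible $(q,a)$,*
$$\big|y^\sharp-\mathcal T(y,\eta,q)[g,\eta^\sharp,y^\sharp]\big|\lesssim k^{-3M}|g|.\tag{7}$$

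PROOF. We build $W,\xi^\sharp,\eta^\sharp$ and an auxiliary map $U$ in $N$ steps, starting from zero. The map $U$ stands in for $\partial_aW\cdot T^ig$. At each step put
$$z=\rho\xi^\sharp+\partial_\xi W\cdot\xi^\sharp+U,\qquad D=\mathcal T(\rho\xi+W,\eta,q)[g,\eta^\sharp,z]-z.$$
We claim that after $j$ steps the defect $D$ has size $\varepsilon_{i+1}\rho^j$. We also claim that all these maps have range $4\cdot3^j$ and involve only controls of stage at most $j$. This is true for $j=0$.

Given the claim for $j$, make the increments
$$\Delta U=\mathsf E_\eta D,\qquad\Delta\xi^\sharp=(D-\mathsf E_\eta D)/\rho .$$
Obtain $\Delta\eta^\sharp$ by applying Lemma 4 to $\Delta\xi^\sharp$. Obtain $\Delta W$ by applying Lemma 5, at stage $j+1$, to $\Delta U$. By (5), $k^{cd}\varepsilon_{i+1}\le\rho^2$. So the sizes of the increments are
$$\Delta U:\ \varepsilon_{i+1}\rho^j,\qquad\Delta\xi^\sharp:\ \varepsilon_{i+1}\rho^{j-1},\qquad\Delta\eta^\sharp:\ \rho^{j+1},\qquad\Delta W:\ \rho^{j+2}.$$
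In particular $W$ keeps size $\rho^2$, so $|\rho\xi+W|\le1$, and $\xi^\sharp$ keeps size $\varepsilon_{i+1}/\rho$. The change in $z$ is
$$\Delta z=D+\partial_\xi W\cdot\Delta\xi^\sharp+\partial_\xi\Delta W\cdot(\xi^\sharp+\Delta\xi^\sharp).$$
The first term cancels the old defect, and the other two have size $\varepsilon_{i+1}\rho^{j+1}$. The arguments of $\mathcal T$ change by maps of size $\rho^{j+1}$, so its value changes by a map of size $\varepsilon_{i+1}\rho^{j+1}$. The range grows from $R'$ to at most $2R'+4\le3R'$. This completes the induction.

After $N$ steps the defect is $\lesssim\rho^N|g|\le k^{-3M}|g|$. By Lemma 5, $|z-y^\sharp|\lesssim k^{-3M}|g|$ at admissible points. This proves (7), and the other assertions follow from the construction. □

The motion (6) does not depend on $\mathcal T$. We may therefore let $\mathcal T$ demand that the controls of the next level move according to $T^{i+1}$, which is how the levels will be joined.

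**5. A deformation that cannot be estimated.** Fix $\alpha\in(0,1)$, and translate so that $0\in\Omega$. The Jacobian $DZ$ is continuous, and $DZ(0)$ has a density. So we can choose $B$, with $3B\subset\Omega$, and $\Lambda$ such that
$$\mathsf P\big(\|DZ\|\le\Lambda/4\text{ and }\|(DZ)^{-1}\|\le\Lambda/4\text{ on }2B\big)\ge1-\alpha/4.\tag{8}$$
Write $Z=Z_0+Z_1+\cdots$, where $Z_i$, for $i\ge1$, is the part with $1/k_{i+1}<t\le1/k_i$. We use the scaled norms $\|v\|_{L,l}=\max_{j\le l}L^{-j}\|D^jv\|_\infty$, taken on $2B$. Put $L_i=k_{i+1}\beta_i$. At level $i\ge1$ we have $L_{i-1}\le k\beta\le K$.

5.1. *Ripples and increments of the field.* Choose $\chi\in C_c^\infty((-1,1)^d)$ with $\sum_{z\in\mathbb Z^d}\chi(\cdot-z)^2=1$. Let $e_n$ be the real trigonometric orthonormal basis of $[-1,1]^d$. For $|n|\le\beta$ and those $z\in\mathbb Z^d$ with $(z+[-1,1]^d)/K\subset B$, define
$$\mathcal Sy(x)=\sum_{z,n}\langle n\rangle^{-m}y_{z,n}(\chi e_n)(Kx-z),\qquad(\mathcal Fv)_{z,n}=\langle n\rangle^m\int v\Big(\frac{x+z}K\Big)(\chi e_n)(x)\,dx.$$
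Here $v$ and $y_{z,n}$ take values in $\mathbb R^d$, and $y_{z,n}$ is located at $z/K$. Termwise differentiation and the decay of Fourier coefficients give
$$\begin{gathered}|\mathcal Fv|\le C\|v\|_{K,m},\qquad\|\mathcal Sy\|_{K,m+1}\le C\beta^{d+1}|y|,\\ \|\mathcal Sy\|_{L_i,l}+K^{-1}\|D\mathcal Sy\|_{L_i,l}\le C_l|y|,\\ \|v-\mathcal S\mathcal Fv\|_\infty\le C\beta^{d-m}\|v\|_{K,m}\quad\text{if }v\text{ is supported in }B/2.\end{gathered}\tag{9}$$

The array $y$ at level $i$ has two parts, $y=(y^u,y^a)$. The first determines the ripple $u=K^{-s}\mathcal Sy^u$. The second is the control vector of level $i+1$. The array has $\lesssim K^d$ coordinates, and it satisfies the counting assumption of Section 4.2.

Next we represent $Z_i$ in deformed coordinates. Let $\varpi$ be a smooth map on matrices, with bounded derivatives and values in $\{\|A-I\|\le1/2\}$, which is the identity on $\{\|A-I\|\le1/4\}$. For a matrix field $Q$ put
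$$\mathcal K[Q](x;z,t)=t^{\nu-(d+1)/2}\varphi\Big(t,\int_0^1\varpi\big(Q(z+\tau(x-z))\big)d\tau\,\frac{x-z}t\Big)\sqrt{\det\varpi(Q(z))}.$$
This vanishes for $|x-z|\ge2t$. If $Q=DF$ and $\|DF-I\|\le1/4$, the second argument of $\varphi$ is $(F(x)-F(z))/t$.

Partition $\mathbb R^d\times(1/K,1/k]$ into boxes with sides between $1/(2K)$ and $1/K$. Let $b_\mu$ run through the orthonormal product Legendre polynomials of the boxes, with degrees $n(\mu)$. The index $\mu$ is located at the spatial center of its box. Suppose $\|Q\|_{K,l}\le C_l$ on $\mathbb R^d$ for every $l$. Then every derivative of $\mathcal K[Q]$ in $(Kx,Kz,Kt)$ is $O(t^{\nu-(d+1)/2})$. Legendre coefficients of smooth functions decay rapidly, so
$$\big\|\langle\mathcal K[Q],b_\mu\rangle\big\|_{K,l}\le C_{l,l'}k^{-\nu}\langle n(\mu)\rangle^{-l'}\qquad\text{for all }l,l'.\tag{10}$$
The same bound holds for derivatives with respect to $Q$, in directions that satisfy the same bounds as $Q$.

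For $\eta_\mu\in\mathbb R^d$, define
$$\zeta[Q,\eta]=\sum_\mu\eta_\mu\langle\mathcal K[Q],b_\mu\rangle .$$
Only $O(k^{c(d+1)})$ boxes contribute at each $x$. If $|\eta_\mu|\le3\beta\langle n(\mu)\rangle$ for the indices located in $3B$, then (5) and (10) give
$$\|\zeta[Q,\eta]\|_{K,l}\le C_l\,\beta k^{c(d+1)-\nu}\le C_lK^{-s-\delta},\tag{11}$$
and likewise for derivatives in $Q$ and $\eta$. Call $\mu$ *active* if it is located in $3B$ and $|n(\mu)|\le\beta$. On $2B$, the contribution of the inactive indices satisfies (11) with an additional factor $\beta^{-m}$. The array $\eta$ of Section 4 will consist of the active coordinates.

5.2. *The prior.* We first define the map $\mathcal T_i$ to which Claim 1 is applied. It is a finite dimensional model of two requirements: the observed field should not move, and the next controls should move according to (6).

Let $\mathcal I$ interpolate arrays on $\mathbb L_i$, extended by zero, by blending local Lagrange polynomials of degree $m$ with a smooth partition of unity. The mesh of $\mathbb L_i$ is at least $1/K$, so $\|\mathcal Iq\|_{K,l}\le C_l|q|$. The mesh is also at most $1/(\beta L_{i-1})$. So if $\|v\|_{L_{i-1},l}\le C_l$ for all $l$, Taylor's formula gives
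$$\|v-\mathcal I(v|_{\mathbb L_i})\|_{K,l}\le C'_l\beta^{-m}\quad\text{on }\tfrac32B.\tag{12}$$

Let $\iota$ be a smooth compactly supported map on matrices with $\iota(A)=A^{-1}$ when $\|A\|,\|A^{-1}\|\le\Lambda$. Fix a smooth function $\omega$ with bounded derivatives, $|\omega|\le3$ and $\omega(x)=x$ on $[-2,2]$. Let $\bar\eta=\beta\omega(\eta/\beta)$ on the active coordinates and $\bar\eta=0$ on the others.

Given $(y,\eta,q)$ and $[g,\dot\eta,\dot y]$, put $(P,Q)=\mathcal Iq$ and $G=\mathcal Ig$, where $P,Q,G$ are matrix fields, and
$$\begin{gathered}\zeta=\zeta[Q,\bar\eta],\qquad\dot\zeta=\partial_Q\zeta[Q,\bar\eta]\cdot G+\zeta[Q,\dot\eta],\\ \phi=\mathrm{id}+K^{-s}\mathcal Sy^u,\qquad\dot u=K^{-s}\mathcal S\dot y^u.\end{gathered}$$
Let $q^+$ and $g^+$ be the restrictions to $\mathbb L_{i+1}$ of
$$\big(((P+D\zeta)\circ\phi)D\phi,\ (Q\circ\phi)D\phi\big)\quad\text{and}\quad(G\circ\phi)D\phi+D\big((Q\circ\phi)\dot u\big),$$
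respectively. Finally, set
$$v^{\rm mod}=-K^s\big(\iota(P+D\zeta)\dot\zeta\big)\circ\phi,\qquad\mathcal T_i=\big(\mathcal Fv^{\rm mod},\ T^{i+1}(q^+,y^a)g^+\big).\tag{13}$$

CLAIM 2. *The map $\mathcal T_i$ has range $4$ and size $\varepsilon_{i+1}$.*

PROOF. The kernel reaches a distance $2/k$. Interpolation, composition with $\phi$, the operators $\mathcal S$ and $\mathcal F$, and the offsets of level $i+1$ add $o(1/k)$. This gives the range.

By (11), every derivative of $K^s\iota(P+D\zeta)\dot\zeta$ in $(Kx,\eta,q)$ is $O(K^{-\delta})=O(\varepsilon_{i+1})$. The map $y\mapsto K(\phi-\mathrm{id})$ is linear. By (9), its norm with values in $\|\cdot\|_{K,m+1}$ is at most $C\beta^{d+1}K^{1-s}\le1$. By the chain rule, every derivative of $v^{\rm mod}$ in $(y,\eta,q)$ is therefore $O(\varepsilon_{i+1})$ in $\|\cdot\|_{K,m}$. With (9), this bounds the first component.

The same estimates show that all derivatives of $q^+$ and $g^+$ are $O(1)$. By (6), a derivative of total order at most $m+l$ of the second component is at most $C\varepsilon_{i+1}\langle n\rangle^{l}\le C'\varepsilon_{i+1}\beta^{2l}$. The exponent $2l$ does not depend on $m$ or $\gamma$. □

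For $i\ge1$, let $W_i,\xi^\sharp_i,\eta_i^\sharp,y_i^\sharp,J_i$ be given by Claim 1 for $\mathcal T_i$. Put $W_0=0$. We may assume that $|W_i|$ and $\|\partial_\xi W_i\|$ are at most $\rho/2$, so that $\|J_i^{-1}\|\le2/\rho$.

Take independent standard Gaussian arrays $\xi_i$, $i\ge0$, and $\eta_i=(\eta_{i,\mu})$, $i\ge1$, including the inactive indices. Take an independent field with the law of $Z_0$. Start from $F_{-1}=\mathrm{id}$, $Y_{-1}=Z_0$ and $\zeta_0=0$, and define
$$\begin{gathered}y_i=(y_i^u,a_{i+1})=\rho\xi_i+W_i(\xi_i,a_i),\qquad u_i=K^{-s}\mathcal Sy^u_i,\qquad\phi_i=\mathrm{id}+u_i,\\ \zeta_i=\zeta[DF_{i-1},\eta_i]\ \ (i\ge1),\qquad F_i=F_{i-1}\circ\phi_i,\qquad Y_i=(Y_{i-1}+\zeta_i)\circ\phi_i.\end{gathered}\tag{14}$$
If $|\xi_i|>2\beta_i$ at some level, set all ripples from that level on equal to zero. Until then, $|y_i|\le3\beta\rho\le K^{-\theta}$. Notice that $F_i$ is a function of $\xi_0,\dots,\xi_i$ alone. The deformation will be $f=\lim F_i$.

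5.3. *A motion that fixes the data.* The motion starts with one Gaussian coordinate of $Z_0$. Let $Z^{[j]}$ be the finest dyadic piece of $Z_0$, and let $\vartheta\in\mathbb R^d$ be $Z^{[j]}(0)$, standardized. Gaussian regression gives $Z_0=Z_0'+\psi\vartheta$, with $Z'_0$ independent of $\vartheta$. The deterministic function $\psi$ is supported in $\{|x|\le4/k_1\}$. It satisfies $\|\psi\|_{k_1,l}\le C_lk_1^{-\nu}$, and $k_1^\nu\psi(0)\to\varsigma_0>0$ as $k_1\to\infty$.

We freeze $Z_0'$ and the inactive coordinates. Let $\mathcal G_0$ be the event that:

G1. On $2B$, $DZ'_0$ and its inverse have norm at most $\Lambda/3$, $\|Z_0'\|_{C^s}\le C$, and $\|DZ_0'\|_{k_1,l}\le C_l$ for all $l$.

G2. $|\eta_{i,\mu}|\le\langle n(\mu)\rangle$ for every $i$ and every inactive $\mu$ located in $3B$.

By (8), Lemma 1 and Gaussian tail bounds, the constants can be chosen so that $\mathsf P(\mathcal G_0)\ge1-\alpha/2$ for all large $k_1$.

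The moving variables are $X_0=(\vartheta,\xi_0)$ and $X_i=(\xi_i,\eta_i^{\rm active})$. We work on $\mathcal G_0$ and in the region $|X_i|<2\beta_i$. We shall define a vector field whose component $\dot X_i$ depends only on $X_0,\dots,X_i$. From here on, a dot denotes differentiation along this field.

Let $q_i$ and $g_i$ be the restrictions to $\mathbb L_i\cap2B$ of $(DY_{i-1},DF_{i-1})$ and $D\dot F_{i-1}$. Put $A_i=D(Y_{i-1}+\zeta_i)$ and
$$v_i=-K^s(A_i^{-1}\dot\zeta_i)\circ\phi_i,\qquad\tilde v_i=-K^s(A_i^{-1}\dot Y_{i-1})\circ\phi_i .$$
Differentiating (14) gives
$$\begin{aligned}\dot F_i&=\dot F_{i-1}\circ\phi_i+(DF_{i-1}\circ\phi_i)\dot u_i,\\ \dot Y_i&=K^{-s}(A_i\circ\phi_i)\,(\mathcal S\dot y^u_i-v_i-\tilde v_i).\end{aligned}\tag{15}$$

Fix a unit vector $\mathbf e$. At level $0$ set
$$\dot\vartheta=-k_1^{\nu-1}DZ_0'(0)\mathbf e,\qquad\dot y_0^u=\mathcal F\tilde v_0,\qquad\dot a_1=T^1(q_1,a_1)g_1,\qquad\dot\xi_0=\dot y_0/\rho_0.\tag{16}$$
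At level $i\ge1$, evaluate the maps of Claim 1 at $(a_i,q_i,g_i)$, and set
$$\dot\eta_i=\eta_i^\sharp,\qquad\dot\xi_i=\xi_i^\sharp+J_i^{-1}\Big[(\mathcal F\tilde v_i,0)-\partial_aW_i\cdot\big(\dot a_i-T^i(q_i,a_i)g_i\big)\Big].\tag{17}$$
The bracket removes the errors left by the previous level. Indeed, since $\dot y_i=J_i\dot\xi_i+\partial_aW_i\cdot\dot a_i$, we have exactly
$$\dot y_i=y_i^\sharp+(\mathcal F\tilde v_i,0).\tag{18}$$

LEMMA 6. *Suppose $|\dot y_j|,|\dot\eta_j|\le1$ for $1\le j\le i$. Then $DF_i$, $D\dot F_i$, $DY_i$ and $\dot Y_i$ are bounded by $C_l$ in $\|\cdot\|_{L_i,l}$, for every $l$. Moreover, as $k_1\to\infty$, uniformly in $i$,*
$$\sum_{j=0}^i\big(\|F_j-F_{j-1}\|_{C^s}+\|Y_j-Y_{j-1}\|_{C^s(2B)}\big)=o(1).\tag{19}$$
*The assertions about $DF_i$ and $F_j-F_{j-1}$ hold for every value of the random variables.*

PROOF. By (9), $\|u_i\|_{L_i,l}\le C_lK^{-s}\beta\rho$ and $\|Du_i\|_{L_i,l}\le C_lK^{1-s}$. So $\phi_i$ is a diffeomorphism equal to the identity outside $B$.

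At level $0$, $\|\dot Y_{-1}\|_{k_1,l}=\|\psi\dot\vartheta\|_{k_1,l}\le C_l/k_1$. Hence $|\dot y_0^u|\le Ck_1^{s-1}$, and the four bounds follow from (9) and G1.

At later levels, $\|\dot u_i\|_{L_i,l}\le C_lK^{-s}$. Treat the four functions in the order listed. Once the first two are bounded, (11) applies to $\zeta_i$ and $\dot\zeta_i$. By (14) and (15), each function satisfies a recursion
$$H_i=(H_{i-1}\circ\phi_i)(I+O_i)+O_i',\qquad\|O_i\|_{L_i,l}+\|O'_i\|_{L_i,l}\le C_l\beta K^{1-s}\le C_lk^{-\theta}.$$
Composition with $\phi_i$ preserves the supremum norm. Every derivative of positive order gains a factor $L_{i-1}/L_i\le k^{-c}$ from the change of scale. Therefore
$$\|H_i\|_{L_i,l}\le(1+C_lk^{-c}+C_lk^{-\theta})\|H_{i-1}\|_{L_{i-1},l}+C_lk^{-\theta},$$
and the bounds follow because $\sum(k_i^{-c}+k_i^{-\theta})$ is bounded.

Now write $F_i-F_{i-1}=\int_0^1DF_{i-1}(\cdot+tu_i)u_i\,dt$. The difference $Y_i-Y_{i-1}$ has the same form, with the additional term $\zeta_i\circ\phi_i$. Both are at most $C_lK^{-s}\beta\rho$ in $\|\cdot\|_{L_i,l}$. Since $\|v\|_{C^s}\le CL^s\|v\|_{L,\lceil s\rceil}$, their $C^s$ norms are $\lesssim\rho_i$. This proves (19). □

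The term $\psi\vartheta$ is also $o(1)$ in $C^s$. So (11), (19) and G1 show that $\|A_i\|,\|A_i^{-1}\|\le\Lambda/2$ on $2B$. They also show that $DY_{i-1}$ and $DF_{i-1}$ are uniformly Hölder continuous of order $\min(s-1,1)>\theta$. Hence $(q_i,a_i)$ is admissible.

CLAIM 3. *For every $i\ge0$, the functions $\dot F_i$ and $\dot Y_i$ vanish outside the ball of radius $\sum_{j\le i}k_j^{-1/2}$, and*
$$\|\dot Y_i\|_\infty\le k_i^{-M},\qquad|\dot a_{i+1}-T^{i+1}(q_{i+1},a_{i+1})g_{i+1}|\le k_i^{-M/5}.\tag{20}$$
*For $i\ge1$ we have $|\dot y_i|,|\dot X_i|\le1$, and the Gaussian divergence of $\dot X_i$ with respect to $X_i$ is at most $1/k_i$ in absolute value.*

PROOF. At level $0$ this follows from (9), (15) and (16). Suppose the claim holds below level $i$.

*Inherited errors.* Use the interpolation inequality $\|v\|_{L,l}\le C_l\|v\|_\infty^{1/2}\|v\|_{L,2l}^{1/2}$ for compactly supported $v$. With Lemma 6 and $k_{i-1}\ge k^{2/3}$, it gives $\|\dot Y_{i-1}\|_{K,m+1}\le Ck^{-M/3}$. Hence $\tilde v_i$ and its first derivative in $\xi_i$ are bounded in $\|\cdot\|_{K,m}$ by $CK^sk^{-M/3}\le k^{-M/4}$. Also $|\dot a_i-T^ig_i|\le k^{-M/8}$.

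It follows that the term $J_i^{-1}[\cdots]$ in (17), and its derivative in $\xi_i$, are $\lesssim\rho^{-2}k^{-M/8}$. The field $(\xi_i^\sharp,\eta_i^\sharp)$ is divergence free, and $\xi_i$ has $\lesssim k^{2d}$ coordinates. So the divergence of $\dot X_i$ is $\lesssim k^{2d+1-M/8}$, which is at most $1/k$. Since $|g_i|\le C$, Claim 1 and (18) give $|\dot y_i|,|\dot X_i|\le1$.

*Supports.* The maps $y_i^\sharp$ and $\eta_i^\sharp$ are linear in $g_i$ and have range $2R$. By (15) and (18), the supports grow by $O(1/k)\le k^{-1/2}$. In particular, $v_i$ and $\tilde v_i$ are supported in $B/2$. So is $v^{\rm mod}$, evaluated at $(y_i,\eta_i,q_i)[g_i,\eta_i^\sharp,y_i^\sharp]$.

*New errors.* We compare the model (13) with the true quantities. The cutoffs $\varpi$, $\iota$ and $\omega$ have no effect at the true values. Interpolating the Jacobians, and omitting the inactive coordinates, each cost $O(\beta^{-m})$, by (10)–(12) and G2. The only other difference is that $g^+$ is computed with $y_i^\sharp$ in place of $\dot y_i$. Consequently, on the region used in (13),
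$$\|v^{\rm mod}-v_i\|_\infty+|q^+-q_{i+1}|\le C\beta^{-m},\qquad|g^+-g_{i+1}|\le C\beta^{-m}+Ck^{-M/4}.$$
By (7) and (18),
$$\dot y_i^u=\mathcal F(v^{\rm mod}+\tilde v_i)+O(k^{-2M}),\qquad\dot a_{i+1}=T^{i+1}(q^+,a_{i+1})g^++O(k^{-2M}).$$
The first relation and (9) give $\mathcal S\dot y_i^u=v_i+\tilde v_i+O(k^{-2M})$. By (15), this proves the first bound in (20). The map $(q,g)\mapsto T^{i+1}(q,a_{i+1})g$ has bounded Lipschitz constant on bounded sets, so the second relation proves the other bound. □

The motion thus fixes the data in the limit. It does not fix the deformation. Let $x_0$ be the point of $\partial B$ in the direction $-\mathbf e$, and put
$$\Gamma(F):=|F(0)-F(x_0)|.$$
This quantity is unchanged when $F$ is followed by a rigid motion. By (9), (16) and $|\phi_0(0)|\le Ck_1^{-s}$,
$$\dot F_0(0)=-\big((DZ_0)^{-1}\psi\dot\vartheta\big)(\phi_0(0))+o(1/k_1)=(\varsigma_0\mathbf e+o(1))/k_1 .$$
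By (15) and Lemma 6, $|\dot F_i(0)-\dot F_{i-1}(0)|\le Ck_{i+1}^{-s}$ for $i\ge1$, and these terms sum to $o(1/k_1)$. Also $F_i(x_0)=x_0$ and $F_i(0)=o(1)$. Therefore, for large $k_1$,
$$\dot\Gamma(F_i)\ge\varsigma_0/(2k_1)\qquad\text{for all }i.\tag{21}$$

5.4. *The threshold.*

THEOREM 2. *Suppose $1<s<\nu$, $r\le d$ and $\alpha\in(0,1)$. There are a number $\tau>0$, two points $x,x_0\in\Omega$, and a random $f\in\mathcal D^s$ independent of $Z$, with the following properties. The map $f$ is the identity outside a ball contained in $\Omega$, and $\|f-\mathrm{id}\|_{C^s}\le\alpha$. For every measurable real function $\Phi$ of the whole path $Z\circ f$,*
$$\mathsf P\Big(\big|\Phi(Z\circ f)-|f(x)-f(x_0)|\big|\le\tau\Big)\le\alpha .$$

PROOF. Extra realizations can be ignored, so take $r=d$, $x=0$ and the construction above. By (19), $F_i$ converges in $C^s$ to a map $f$ with the stated properties.

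We first check that the construction produces the right model. Condition on all the $\xi_i$. The map
$$h\mapsto h(F_{i-1}(z),t)\sqrt{\det DF_{i-1}(z)}$$
is an isometry of $L^2(\mathbb R^d\times(1/K,1/k])$. Composing it with the white noise $\sum_\mu\eta_{i,\mu}b_\mu$ gives another white noise, which we use in (1) to define $Z_i$. The resulting field $Z=\sum Z_i$ has the law Z1 for every value of the $\xi_i$. It is therefore independent of $f$. Moreover $\zeta_i=Z_i\circ F_{i-1}$, so $Y_i=(Z_0+\dots+Z_i)\circ F_i$. Thus $Y_i\to Z\circ f$ in probability at each point.

Let $\varrho$ be smooth, with values in $[0,1]$, equal to one on $[-1,1]$ and supported in $(-2,2)$. Let $\Upsilon_j$ be the product of $1_{\mathcal G_0}$ and of $\varrho(X_{i,\mu}/\beta_i)$ over all coordinates of $X_0,\dots,X_j$. Each $X_i$ has polynomially many coordinates, so $\mathsf P(|X_i|>\beta_i)\le Ck_i^Ce^{-\beta_i^2/2}$. For large $k_1$, the event
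$$\mathcal G=\mathcal G_0\cap\{|X_i|\le\beta_i\text{ for all }i\}$$
therefore has probability at least $1-3\alpha/4$. Fix such a $k_1$. The constants $C_*$ and $C_{**}$ below may depend on it.

The divergence $\operatorname{Div}_j$ of $(\dot X_0,\dots,\dot X_j)$ is the sum of the divergences of the levels. The term of level $0$ is bounded, by G1 and (16). The others are summable, by Claim 3. The tail bound above shows that $\mathsf E|\dot\Upsilon_j|$ is also bounded in $j$. Integrate by parts in the finitely many variables $X_0,\dots,X_j$. For bounded $\Psi$ that is smooth in these variables, we get
$$\mathsf E[\Upsilon_j\dot\Psi]=\mathsf E\big[\Psi(\Upsilon_j\operatorname{Div}_j-\dot\Upsilon_j)\big]\le C_*\|\Psi\|_\infty,\tag{22}$$
with $C_*$ independent of $j$ and $\Psi$.

Suppose first that $\Phi$ is a smooth compactly supported function of finitely many values of the path. Apply (22) to
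$$\Psi=\tau\arctan\frac{\Gamma(F_j)-\Phi(Y_j)}\tau .$$
By (20), the derivative of $\Phi(Y_j)$ along the field tends to zero uniformly as $j\to\infty$. Using (21) and $\Upsilon_j\ge1_{\mathcal G}$, we obtain in the limit
$$\mathsf E\Big[\frac{1_{\mathcal G}}{1+\tau^{-2}(\Gamma(f)-\Phi(Z\circ f))^2}\Big]\le C_{**}\tau,$$
where $C_{**}$ does not depend on $\Phi$ or $\tau$. Every measurable function of the path is a limit in probability of such functions, so the bound holds for all $\Phi$. Hence
$$\mathsf P(|\Gamma(f)-\Phi(Z\circ f)|\le\tau)\le3\alpha/4+2C_{**}\tau .$$
Take $\tau=\alpha/(8C_{**})$. □

THEOREM 3. *Suppose* Z1–Z2 *and* O1 *hold, and let $s>1$. The following are equivalent.*

(i) *$s\ge\nu$ or $r\ge d+1$.*

(ii) *There are estimates $\hat f_n$, based on the values of $Z\circ f$ on $\Omega_n$, that converge to $f$ up to rigid motions with probability one, for every $f\in\mathcal D^s$.*

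(iii) *For all $x,x'\in\Omega$, there are measurable functions of the whole path $Z\circ f$ that converge in probability to $|f(x)-f(x')|$, for every $f\in\mathcal D^s$.*

*If* (i) *fails, then for every sequence of estimates and every $\alpha\in(0,1)$ there is a fixed $f\in\mathcal D^s$, with $\|f-\mathrm{id}\|_{C^s}\le\alpha$, for which the estimates converge to $f$ up to rigid motions with probability at most $\alpha$.*

PROOF. Theorem 1 shows that (i) implies (ii). Taking $|\hat f_n(x)-\hat f_n(x')|$ shows that (ii) implies (iii).

Suppose (i) fails, and take the random $f$ and the points $x,x_0$ of Theorem 2. If functions $\Phi_n$ satisfied (iii) for these points, then independence and dominated convergence would give $\mathsf P(|\Phi_n(Z\circ f)-\Gamma(f)|\le\tau)\to1$. This contradicts Theorem 2, so (iii) implies (i).

For the last assertion, apply Theorem 2 to $\Phi=\limsup_n|\hat f_n(x)-\hat f_n(x_0)|$, replaced by zero when it is infinite. By Fubini's theorem, some fixed $f$ satisfies $\mathsf P(\Phi(Z\circ f)=\Gamma(f))\le\alpha$. Convergence up to rigid motions implies $\Phi(Z\circ f)=\Gamma(f)$. □

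## REFERENCES

[1] ALINHAC, S. (1986). Paracomposition et opérateurs paradifférentiels. *Comm. Partial Differential Equations* **11** 87–121.

[2] ANDERES, E. and CHATTERJEE, S. (2009). Consistent estimates of deformed isotropic Gaussian random fields on the plane. *Ann. Statist.* **37** 2324–2350.

[3] ANDERES, E. B. and STEIN, M. L. (2008). Estimating deformations of isotropic Gaussian random fields on the plane. *Ann. Statist.* **36** 719–741.

[4] BAUERSCHMIDT, R. (2013). A simple method for finite range decomposition of quadratic forms and Gaussian fields. *Probab. Theory Related Fields* **157** 817–845.

[5] BENASSI, A., JAFFARD, S. and ROUX, D. (1997). Elliptic Gaussian random processes. *Rev. Mat. Iberoamericana* **13** 19–90.

[6] CHERIDITO, P. (2001). Mixed fractional Brownian motion. *Bernoulli* **7** 913–934.

[7] CLERC, M. and MALLAT, S. (2003). Estimating deformations of stationary processes. *Ann. Statist.* **31** 1772–1821.

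[8] CRUZEIRO, A. B. and MALLIAVIN, P. (1996). Renormalized differential geometry on path space: Structural equation, curvature. *J. Funct. Anal.* **139** 119–181.

[9] FOURNIER, J. (2017). Identification and isotropy characterization of deformed random fields through excursion sets. arXiv:1705.08318.

[10] FRIESECKE, G., JAMES, R. D. and MÜLLER, S. (2002). A theorem on geometric rigidity and the derivation of nonlinear plate theory from three-dimensional elasticity. *Comm. Pure Appl. Math.* **55** 1461–1506.

[11] GILL, R. D. and LEVIT, B. Y. (1995). Applications of the van Trees inequality: A Bayesian Cramér–Rao bound. *Bernoulli* **1** 59–79.

[12] GUYON, X. and PERRIN, O. (2000). Identification of space deformation using linear and superficial quadratic variations. *Statist. Probab. Lett.* **47** 307–316.

[13] KRISHNAN, S. R., TAYLOR, J. E. and ADLER, R. J. (2015). The intrinsic geometry of some random manifolds. arXiv:1512.05622.

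[14] SAMPSON, P. and GUTTORP, P. (1992). Nonparametric estimation of nonstationary spatial covariance structure. *J. Amer. Statist. Assoc.* **87** 108–119.
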